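\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\fs}{\dim^\theta_{\mathrm{F}}}
\newcommand{\gdk}{G(d,k)}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Bad}{\mathcal{B}}

\title[A covering proof of an exceptional set estimate]{A covering proof of the exceptional set estimate\\ for the Fourier spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fraser and de Orellana bounded the Hausdorff dimension of the set of orthogonal projections under which the Fourier spectrum of a measure or set falls below a given value. Their theorem contains the Peres--Schlag estimate for orthogonal projections and often improves on it. We give a short and self-contained proof of the full theorem. The exceptional set is covered directly, by applying Markov's inequality on a suitably rotated net in the Grassmannian. This removes the need for Frostman's lemma, for measurability of the exceptional set, and for the kernel estimate which occupies much of the original argument.
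\end{abstract}

\maketitle
\thispagestyle{empty}

\tableofcontents

\section{Introduction}

By the theorems of Marstrand \cite{Mar54} and Mattila \cite{Mat75}, almost every orthogonal projection of a Borel set has the largest Hausdorff dimension it could have. One then wants to know how many projections can fail to do so. This question goes back to Kaufman \cite{Kau68}, and Fourier analysis has been one of the main tools for it since the work of Falconer \cite{Fal82} and Peres and Schlag \cite{PS00}. An up-to-date account can be found in \cite{Fal26}.

The classical estimates use $L^2$ averages of the Fourier transform. Fraser and de Orellana \cite{FdO24} showed that more can be extracted from $L^p$ averages with $p>2$, which are recorded by the Fourier spectrum of \cite{Fra24}. Their central result, \cite[Theorem~5.1]{FdO24}, is an exceptional set estimate for the Fourier spectrum of projections, and it leads to new estimates for the Hausdorff dimension. Our purpose is to give a simpler proof of this result, which is restated below as Theorem~\ref{thm:main}.

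The idea is as follows. The Fourier transform of a compactly supported measure is essentially constant at unit scale, and two subspaces at distance $2^{-j}$ stay within unit distance of each other up to frequency $2^j$. As a result, there is a single integrable function $H$ on the Grassmannian whose value at $W$ controls the energy at frequency $2^j$ of \emph{every} projection within $2^{-j}$ of $W$. By Markov's inequality, $H$ is large at only a few points of a well chosen $2^{-j}$-net, and the balls around these points cover the exceptional set.

In Section~\ref{sec:prelim} we collect the definitions and describe the earlier proof, together with the ideas that we borrow. The new proof consists of Lemma~\ref{lma:majorant} and the three steps in Section~\ref{sec:main}. Its analytic inputs are Young's convolution inequality and polar coordinates. In Section~\ref{sec:applications} we deduce the estimate for Hausdorff dimension, and observe that Lemma~\ref{lma:majorant} also gives a quick proof of a bound from \cite{FdO24} which holds in all directions.

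\subsection{Notation}
The expression $A\lesssim B$ means that $A\leq CB$ for a constant $C$. Such constants may depend on the dimensions, the measure and the exponents under discussion, but never on scales, points or subspaces. The family $\M(X)$ consists of the non-zero finite Borel measures whose support is a compact subset of $X$.

Throughout, $1\leq k<d$ are integers and $\gdk$ is the set of $k$-dimensional linear subspaces of $\rd$. For $V\in\gdk$, the orthogonal projection onto $V$ is $P_V$, and $\mu_V$ is the image of a measure $\mu$ under $P_V$. Integrals over $V$ are taken with respect to $k$-dimensional Lebesgue measure, and $dg$ is the Haar probability measure on the orthogonal group $O(d)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Grassmannian}
We give $\gdk$ the usual metric $\|P_V-P_W\|$, where $\|\cdot\|$ is the operator norm, and write $B(W,r)$ for closed balls. Since $P_{gV}=gP_Vg^{-1}$, the group $O(d)$ acts by isometries. The map $V\mapsto P_V$ identifies $\gdk$ with a compact smooth manifold of matrices, of dimension
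\[
m=k(d-k).
\]
Consequently $\hd\gdk=m$, and for each $\delta\in(0,1)$ there is a \emph{$\delta$-net} with $\lesssim\delta^{-m}$ elements, that is, a set of this size such that every subspace is within distance $\delta$ of one of its members. We need nothing else about the geometry of $\gdk$.

\subsection{The Fourier spectrum}
Let $\mu\in\M(\rd)$, with Fourier transform $\widehat\mu(z)=\int e^{-2\pi i z\cdot x}\,d\mu(x)$. For $\theta\in(0,1]$ and $s>0$, following \cite{Fra24}, put
\[
\J_{s,\theta}(\mu)=\bigg(\int_{\rd}|\widehat\mu(z)|^{\frac2\theta}|z|^{\frac s\theta-d}\,dz\bigg)^\theta,
\qquad
\fs\mu=\sup\{s>0:\J_{s,\theta}(\mu)<\infty\},
\]
with $\sup\varnothing=0$. As $\widehat\mu$ is bounded and $s>0$, the integral converges over every bounded set. In particular, it is finite whenever $0<s<\fs\mu$. The Fourier spectrum of a set $X\subseteq\rd$ is
\[
\fs X=\sup\big\{\min\{d,\fs\mu\}:\mu\in\M(X)\big\}.
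\]

For measures and sets in $V\in\gdk$ the same definitions apply, with $V$ and $k$ in place of $\rd$ and $d$. If $y\in V$ then $y\cdot P_V(x)=y\cdot x$, so $\widehat{\mu_V}$ is the restriction of $\widehat\mu$ to $V$. Hence, for $u>0$,
\begin{equation}\label{eq:projenergy}
\J_{u,\theta}(\mu_V)^{1/\theta}=\int_V|\widehat\mu(y)|^{\frac2\theta}|y|^{\frac u\theta-k}\,dy.
\end{equation}

In Section~\ref{sec:applications} only, we use the standard comparisons
\begin{equation}\label{eq:compare}
\min\{d,\fs\mu\}\leq\hd\mu,\qquad \fs X\leq\hd X,
\end{equation}
where $\hd\mu=\inf\{\hd A: A\text{ Borel},\ \mu(A)>0\}$. For Borel $X$ the second is an equality when $\theta=1$; see \cite{Fra24,Mat15}.

\subsection{Earlier proofs and related ideas}\label{sec:earlier}
The case $\theta=1$ of Theorem~\ref{thm:main} is \cite[Proposition~6.1]{PS00}, which extends \cite{Fal82}; see also \cite[Chapter~5]{Mat15}. The proof for general $\theta$ in \cite{FdO24} adapts that strategy, as does the account in the survey \cite{Fra25}, and we know of no other. One shows that the exceptional set is Borel, places a $\tau$-dimensional Frostman measure $\nu$ on it, and integrates \eqref{eq:projenergy} against $\nu$. This calls for the geometric estimate
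\[
\nu\big(\{V:\operatorname{dist}(z,V)\leq r\}\big)\lesssim (r/|z|)^{\tau-(k-1)(d-k)},
\]
and then for a bound on a kernel integrated over both $V$ and $y\in V$, which is treated in three separate regions. None of these steps is needed here, because the only measure on subspaces that we integrate against is the invariant one.

The individual ingredients of our argument are classical. We keep from \cite{Fal82,Mat15,FdO24} the identity $\widehat\mu=\widehat\mu*\widehat\varphi$ for a smooth cut-off $\varphi$. Lemma~\ref{lma:majorant}, which we derive from it, is a weighted inequality of Plancherel--P\'olya type \cite{PP37}. The average over rotations is the computation behind Kaufman's Fourier analytic proof of Marstrand's theorem \cite{Kau68}; compare \cite[(24.2)]{Mat15}.

The closest precedent for the covering step is \cite[Lemma~3.1]{PS00}, which turns integral bounds for smooth functions of a parameter into a dimension bound, using estimates on their derivatives. In our setting the one-sided inequality \eqref{eq:shell} does the work of those estimates. Fourier analytic counting over separated directions is also familiar from the discretised approach to projections \cite{GGM22,BMY24}, and a finite field analogue of the theorem is proved in \cite{FR25}. Averaged estimates are transferred to Frostman measures on the Grassmannian, for a different purpose, in \cite[Lemma~4.6]{HLS26}.

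\section{A majorant for the Fourier transform}\label{sec:majorant}

The following lemma is the only place where compactness of the support enters the estimate for measures.

\begin{lma}\label{lma:majorant}
Let $\mu\in\M(\rd)$, $\theta\in(0,1]$ and $s>0$ be such that $\J_{s,\theta}(\mu)<\infty$. Then there is a continuous function $F\in L^1(\rd)$ with
\begin{equation}\label{eq:majorant}
|\widehat\mu(y)|^{\frac2\theta}(1+|y|)^{\frac s\theta-d}\leq F(z)\qquad\text{whenever }|y-z|\leq1.
\end{equation}
\end{lma}

\begin{proof}
Put $p=2/\theta$, $a=(s-d\theta)/2$ and $f(y)=|\widehat\mu(y)|(1+|y|)^a$. The left-hand side of \eqref{eq:majorant} is $f(y)^p$, and $f\in L^p(\rd)$ by hypothesis. Take $\varphi\in C_c^\infty(\rd)$ equal to $1$ on the support of $\mu$, so that $\widehat\mu=\widehat\mu*\widehat\varphi$. Since $(1+|y|)^a\leq(1+|x|)^a(1+|y-x|)^{|a|}$, for $|y-z|\leq1$ we have
\[
f(y)\leq\int_{\rd} f(x)(1+|y-x|)^{|a|}\,|\widehat\varphi(y-x)|\,dx
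\leq C\int_{\rd}\frac{f(x)}{(1+|z-x|)^{d+1}}\,dx,
\]
where the second inequality uses the rapid decay of $\widehat\varphi$ and $1+|z-x|\leq2(1+|y-x|)$. The last expression is the convolution of $f\in L^p$ with a bounded integrable function. It is therefore continuous in $z$ and, by Young's inequality, belongs to $L^p$. Let $F$ be its $p$th power.
\end{proof}

\section{The exceptional set estimate}\label{sec:main}

We can now prove \cite[Theorem~5.1]{FdO24}.

\begin{thm}[Fraser--de Orellana]\label{thm:main}
Let $1\leq k<d$ be integers and $\theta\in(0,1]$. If $\mu\in\M(\rd)$ and $u\geq0$, then
\begin{equation}\label{eq:measures}
\hd\{V\in\gdk:\fs\mu_V<u\}\leq\max\bigg\{0,\ k(d-k)+\frac{u-\fs\mu}{\theta}\bigg\}.
\end{equation}
If $X\subseteq\rd$ is a Borel set and $u\in[0,k]$, then
\begin{equation}\label{eq:sets}
\hd\{V\in\gdk:\fs P_V(X)<u\}\leq\max\bigg\{0,\ k(d-k)+\frac{u-\fs X}{\theta}\bigg\}.
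\end{equation}
\end{thm}

\begin{proof}
If $\mu\in\M(X)$ then $\mu_V\in\M(P_V(X))$, so $\fs P_V(X)<u\leq k$ forces $\fs\mu_V<u$. Thus, as in \cite{FdO24}, \eqref{eq:sets} follows from \eqref{eq:measures} by optimising over $\mu\in\M(X)$.

The set in \eqref{eq:measures} is empty if $u=0$, and the bound is at least $m=\hd\gdk$ if $u\geq\fs\mu$. We may therefore fix $s$ with $0<u<s<\fs\mu$, and put $c=(s-u)/\theta$. It suffices to find a set $E\subseteq\gdk$ with $\hd E\leq\max\{0,m-c\}$ such that $\J_{u,\theta}(\mu_V)<\infty$ for all $V\notin E$. Indeed, $E$ then contains the set in \eqref{eq:measures}, and we can let $s\nearrow\fs\mu$.

Take $F$ from Lemma~\ref{lma:majorant} and define $H:\gdk\to[0,\infty]$ by
\[
H(W)=\int_W F(z)|z|^{d-k}\,dz.
\]

\textbf{Step 1: $H(W)$ controls all subspaces near $W$.} For integers $j\geq1$ let $A_j=\{y\in\rd:2^{j-1}<|y|\leq2^j\}$. We claim that
\begin{equation}\label{eq:shell}
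\int_{V\cap A_j}|\widehat\mu(y)|^{\frac2\theta}|y|^{\frac u\theta-k}\,dy\lesssim2^{-jc}H(W)
\qquad\text{for all }V\in B(W,2^{-j}).
\end{equation}
Every $y\in V$ satisfies $|y-P_Wy|=|(P_V-P_W)y|\leq2^{-j}|y|$. In particular $|P_Wy|\geq|y|/2$, so $P_W:V\to W$ is a linear bijection with Jacobian at least $2^{-k}$. If also $y\in A_j$, then $|y|>1$ and $|y-P_Wy|\leq1$, so \eqref{eq:majorant} gives
\[
|\widehat\mu(y)|^{\frac2\theta}|y|^{\frac u\theta-k}
=|y|^{-c}\Big(|\widehat\mu(y)|^{\frac2\theta}|y|^{\frac s\theta-d}\Big)|y|^{d-k}
\lesssim2^{-jc}F(P_Wy)\,|P_Wy|^{d-k}.
\]
Integrating and substituting $z=P_Wy$ proves \eqref{eq:shell}.

\textbf{Step 2: choosing the nets.} For fixed $z$ and Haar distributed $g\in O(d)$, the point $gz$ is uniformly distributed on the sphere of radius $|z|$. By Tonelli's theorem and polar coordinates, first in $W$ and then in $\rd$, every $W\in\gdk$ satisfies
\[
\int_{O(d)}H(gW)\,dg=\int_W\int_{O(d)}F(gz)\,dg\,|z|^{d-k}\,dz=C_{d,k}\int_{\rd}F(z)\,dz<\infty.
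\]
Sum this over a $2^{-j}$-net with $\lesssim2^{jm}$ elements, and choose $g$ for which the sum of the values $H(gW)$ is no larger than its average. The image of the net under $g$ is again a $2^{-j}$-net. Calling it $\Net_j$, we have
\begin{equation}\label{eq:net}
\sum_{W\in\Net_j}H(W)\lesssim2^{jm}.
\end{equation}

\textbf{Step 3: the cover.} Define
\[
\Bad_j=\{W\in\Net_j:H(W)>j^{-2}2^{jc}\},\qquad
E=\bigcap_{n\geq1}\ \bigcup_{j\geq n}\ \bigcup_{W\in\Bad_j}B(W,2^{-j}).
\]
By \eqref{eq:net}, $\#\Bad_j\lesssim j^22^{j(m-c)}$. For each $n$ the balls with $j\geq n$ cover $E$, and if $t>\max\{0,m-c\}$ then the $t$th powers of their diameters sum to
\[
\lesssim\sum_{j\geq n}j^22^{j(m-c-t)},
\]
which tends to $0$ as $n\to\infty$. Hence $\hd E\leq\max\{0,m-c\}$.

Finally, let $V\notin E$. For all large $j$, a member of $\Net_j$ within $2^{-j}$ of $V$ cannot belong to $\Bad_j$, so the integral in \eqref{eq:shell} is $\lesssim j^{-2}$. These bounds are summable, and what remains of the integral \eqref{eq:projenergy} is over a bounded set and so is finite. Therefore $\J_{u,\theta}(\mu_V)<\infty$, as required.
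\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Hausdorff dimension of projections}
The form of the theorem which is most used in \cite{FdO24} is their Corollary~6.1. We include the deduction for completeness.

\begin{cor}\label{cor:hausdorff}
Let $\mu\in\M(\rd)$, let $X\subseteq\rd$ be a Borel set, and let $u\in[0,k]$. Then
\begin{align*}
\hd\{V\in\gdk:\hd\mu_V<u\}&\leq\max\bigg\{0,\ k(d-k)+\inf_{\theta\in(0,1]}\frac{u-\fs\mu}{\theta}\bigg\},\\
\hd\{V\in\gdk:\hd P_V(X)<u\}&\leq\max\bigg\{0,\ k(d-k)+\inf_{\theta\in(0,1]}\frac{u-\fs X}{\theta}\bigg\}.
\end{align*}
\end{cor}

\begin{proof}
Apply \eqref{eq:compare} in $V$. Since $u\leq k$, it shows that for every $\theta\in(0,1]$ these two sets are contained in the sets in \eqref{eq:measures} and \eqref{eq:sets}, respectively.
\end{proof}

Taking $\theta=1$ gives the Peres--Schlag bound $\max\{0,k(d-k)+u-\hd X\}$. Situations in which a smaller $\theta$ does better are described in \cite[Sections~6 and~7]{FdO24}.

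\subsection{A bound for every projection}
The next estimate is \cite[Proposition~4.2]{FdO24} for $\theta>0$. It is proved there by expressing the energies as sums over a lattice. With the majorant in hand, Tonelli's theorem is enough.

\begin{prop}\label{prop:all}
Let $\mu\in\M(\rd)$, let $X\subseteq\rd$ be a Borel set, and let $\theta\in(0,1]$. Every $V\in\gdk$ satisfies
\[
\fs\mu_V\geq\fs\mu-(d-k)\theta,\qquad \fs P_V(X)\geq\min\{k,\fs X-(d-k)\theta\}.
\]
\end{prop}

\begin{proof}
The second inequality follows from the first by optimising over $\mu\in\M(X)$, and the first is trivial unless $\fs\mu>(d-k)\theta$. So let $(d-k)\theta<s<\fs\mu$ and $u=s-(d-k)\theta$, and note that $u/\theta-k=s/\theta-d$. Apply \eqref{eq:majorant} with $z=y+w$ and average over $w$ in the unit ball $D$ of $V^\perp$. This gives
\[
\int_{\{y\in V:|y|>1\}}|\widehat\mu(y)|^{\frac2\theta}|y|^{\frac u\theta-k}\,dy
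\lesssim\int_D\int_VF(y+w)\,dy\,dw\leq\int_{\rd}F(z)\,dz<\infty.
\]
Thus $\fs\mu_V\geq u$ by \eqref{eq:projenergy}, and we let $s\nearrow\fs\mu$.
\end{proof}

\end{document}
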